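# Subexponential torsion in the cohomology of arithmetic hyperbolic manifolds with cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a cofinal, cusp-uniform tower of finite-index subgroups of $\mathrm{SL}_2(\mathbb Z[\sqrt{-2}])$ with the following property. For a strongly acyclic coefficient system, the normalized analytic and Reidemeister torsions converge to the $L^2$-torsion, but the torsion in cohomology grows subexponentially. The growth is absorbed by the lattices of Eisenstein classes. This disproves the exponential growth theorem of Müller and Rochon in the generality in which it is stated.

**Contents**

1. Introduction
2. A Lambert cube and its convex chambers
3. Circle-valued functions with few critical circles
4. Eisenstein cocycles on quasi-Fuchsian groups
5. Covers whose cusps carry the homology of a surface
6. Proof of the main theorem

## 1. Introduction

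Let $\Gamma\subset \mathrm{SL}_2(\mathbb C)$ be an arithmetic lattice, and let $L$ be a $\Gamma$-invariant lattice in a rational representation $\varrho$. Assume that no irreducible constituent of $\varrho$ is fixed by the Cartan involution. For cocompact $\Gamma$, Bergeron and Venkatesh [BV] proved that the torsion in $H^*(\Gamma_i;L)$ grows exponentially in $[\Gamma:\Gamma_i]$ whenever the injectivity radius of $\Gamma_i\backslash\mathbb H^3$ tends to infinity. Their proof does not require the $\Gamma_i$ to be congruence subgroups. It uses the Cheeger–Müller theorem and the vanishing of $H^*(\Gamma_i;L)\otimes\mathbb R$.

When $X=\Gamma\backslash\mathbb H^3$ has cusps, this cohomology no longer vanishes, and it is described by Eisenstein series. Put $\bar L=L\oplus L^*$ and $\bar\varrho=\varrho\oplus\varrho^*$. Let $\tau_i$ be the Reidemeister torsion of the compactification of $\Gamma_i\backslash\mathbb H^3$, taken with respect to the Eisenstein bases of [MR1]. In the conventions of [MR2, §1],

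$$\tau_i^2=\prod_q\left(\frac{|H^q(\Gamma_i;\bar L)_{\rm tor}|}{\operatorname{vol}H^q(\Gamma_i;\bar L)_{\rm free}}\right)^{(-1)^{q+1}}.\tag{1.1}$$

Müller and Rochon [MR1] identified $\tau_i$ with the regularized analytic torsion, up to an explicit term for each cusp. Müller and Pfaff [MP] computed the limit of the analytic torsion under the following hypotheses.

- **(H1)** The $\Gamma_i$ are torsion-free, with unipotent cusp stabilizers.
- **(H2)** The length of the shortest closed geodesic of $\Gamma_i\backslash\mathbb H^3$ tends to infinity.
- **(H3)** The sequence is *cusp-uniform*: the similarity classes of all its cusp lattices lie in one compact set.
- **(H4)** The sum $\sum_\xi\big(1+\log[\Gamma_\xi:(\Gamma_i)_\xi]\big)$ over the cusps $\xi$ of $\Gamma_i\backslash\mathbb H^3$ is $o([\Gamma:\Gamma_i])$.

Under (H1)–(H4), these two results give

$$\lim_{i\to\infty}\frac{\log\tau_i}{[\Gamma:\Gamma_i]}=t^{(2)}_{\mathbb H^3}(\bar\varrho)\operatorname{vol}(X)<0,\tag{1.2}$$

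see [MR2, §1].

The purpose of (1.2) is to produce torsion, and for that one has to control the covolumes in (1.1). For certain congruence subgroups of Bianchi groups this was done by Pfaff [Pf], and by Pfaff and Raimbault [PR] when the weight varies. Theorem 1.1 of [MR2] asserts that no congruence hypothesis is needed. In dimension three it states that (H1)–(H4) imply

$$\liminf_{i\to\infty}\frac{\log|H^2(\Gamma_i;\bar L)_{\rm tor}|}{[\Gamma:\Gamma_i]}\ \ge\ -t^{(2)}_{\mathbb H^3}(\bar\varrho)\operatorname{vol}(X)>0.\tag{1.3}$$

We show that the left-hand side can be zero.

**Theorem 1.1.** *Let $\mathcal O=\mathbb Z[\sqrt{-2}]$, let $\Gamma$ have finite index in $\mathrm{SL}_2(\mathcal O)$, and let $L=\operatorname{Sym}^m(\mathcal O^2)$ with $m\ge5$ odd. There is a decreasing sequence of finite-index subgroups $\Gamma_i\subset\Gamma$ satisfying (H1)–(H4), such that every finite-index subgroup of $\Gamma$ contains some $\Gamma_i$, and*

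$$\lim_{i\to\infty}\ \sum_q\frac{\log|H^q(\Gamma_i;\bar L)_{\rm tor}|}{[\Gamma:\Gamma_i]}=0 .$$

Comparing with (1.1) and (1.2) shows where the growth has gone.

**Corollary 1.2.** *The implication from (H1)–(H4) to (1.3) is false. Along the tower of Theorem 1.1,*

$$\lim_{i\to\infty}\frac1{[\Gamma:\Gamma_i]}\log\frac{\operatorname{vol}H^1(\Gamma_i;\bar L)_{\rm free}}{\operatorname{vol}H^2(\Gamma_i;\bar L)_{\rm free}}=-2\,t^{(2)}_{\mathbb H^3}(\bar\varrho)\operatorname{vol}(X)>0 .$$

**Remark 1.3.** The formula of [MR1] and the limit (1.2) hold for our tower. What fails is the passage from Reidemeister torsion to the order of the torsion subgroup. With cusps, a spectral gap and geometric convergence do not force torsion, in contrast to the compact case.

**Remark 1.4.** Our subgroups are built by cutting and pasting covers, and we do not claim that they are normal. We prove nothing about congruence towers, so the conjectures of [BV] and [MR2] for such towers are not contradicted. However, the corollaries on congruence towers in [MR2] are deduced from its Theorem 1.1, and so they need another argument.

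For constant coefficients, small torsion is known in related situations. Brock and Dunfield [BD] constructed homology spheres converging to $\mathbb H^3$, Guo [Gu] constructed cofinal towers with vanishing torsion, and Şengün [Se] observed slow growth numerically for non-arithmetic groups. There is no spectral gap in those settings.

Our covers consist of two kinds of pieces, glued along quasi-Fuchsian surfaces. The first kind fills almost all of the volume and is nearly a product, so its first homology comes, up to small index, from its boundary. The second kind has so many cusps that they carry its rational first homology. The homology of the union is then generated by the cusps up to small index, and by duality there is little torsion.

Several of the tools are borrowed.

- The fibration in §3 is a degenerate form of Thurston's fibration of the Borromean orbifold [Su]. We perturb it in the manner of Agol [Ag].
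- The convex chambers come from the reflection trick of Scott [Sc], as used by Agol, Long and Reid [ALR].
- Lemma 4.2 adapts an argument of Bers [Be].

In §2 we fix the lattice and construct convex chambers. The first kind of piece is built in §3, and the second in §4 and §5. They are assembled in §6.

## 2. A Lambert cube and its convex chambers

Fix $\Gamma$ and $m$. A constant is *absolute* if it depends only on these data. Let $V$ be the space of homogeneous polynomials of degree $m$ on $\mathbb C^2$. It is self-dual, and $\bar L\otimes\mathbb C$ is a sum of copies of $V$ and of its complex conjugate.

Consider the form $q=x_1^2+2x_2^2+x_3^2-x_4^2$, with bilinear form $(\cdot,\cdot)$, and the vectors

$$u_1=(1,0,0,0),\qquad u_2=(0,1,0,0),\qquad u_3=(0,0,1,0),$$
$$u_1'=(-1,0,-1,1),\qquad u_2'=(-1,-1,0,1),\qquad u_3'=(0,-1,-2,2).$$

Their Gram matrix shows that they are the normals of a finite-volume Coxeter polyhedron $C\subset\mathbb H^3$. Combinatorially, $C$ comes from the cube $[0,1]^3$, with $u_j$ and $u_j'$ corresponding to the faces $y_j=0$ and $y_j=1$. The edges $(u_2,u_3')$ and $(u_1',u_3)$ are collapsed to ideal vertices. The edge $(u_1,u_2')$ has angle $\pi/4$, and all other angles are right.

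The six vectors have norm $1$ or $2$, so the reflection group $W_C$ of $C$ has finite index in $O(q,\mathbb Z)$. Since $q$ is isotropic of discriminant $-2$, we may arrange that the orientation-preserving part of $W_C$ is commensurable with the image of $\Gamma$.

The eight copies of $C$ around the vertex $(u_1,u_2,u_3)$ form a right-angled polyhedron. Let $W$ be its reflection group. We call the translates of this polyhedron *tiles*, and the planes containing their facets *walls*.

The group $W_C$ maps onto the Euclidean reflection group of the cube. The quotient of $\mathbb H^3$ by the kernel is $\mathbb R^3$ with two modifications:

- two families of lines are removed, parallel to the $y_1$- and $y_2$-axes;
- a third family, parallel to the $y_3$-axis, has cone order two.

We call the geodesics of $\mathbb H^3$ over the third family *rods*. They form one $W_C$-orbit. A *meridian* is a parabolic element that goes around a removed line. The walls through a cusp form a rectangular grid, and the meridians translate parallel to one of its directions.

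Choose a torsion-free normal subgroup $\Gamma_0\subset W$ of finite index in $W_C$ that acts on $\mathbb R^3$ by translations and lifts to a subgroup of $\Gamma$ with unipotent cusp stabilizers. Any two lifts agree on squares. After passing to the subgroup generated by squares, we may therefore assume that the conjugation action of $W_C$ on the lift is induced by linear or antilinear maps of $\mathbb C^2$. We identify $\Gamma_0$ with its lift.

We also fix a $W_C$-invariant family of disjoint horoballs, one at each cusp. Let $T_\xi$ be the translation lattice of $W_C$ at the cusp $\xi$.

**Lemma 2.1.** *There is an absolute integer $c$ with the following property. Every finite-index subgroup of $\Gamma_0$ contains a finite-index normal subgroup $\Gamma_1$ of $W_C$ such that, for some even $M>4$, all elements of $\Gamma_1$ are congruent to $1$ modulo $M$ in $O(q,\mathbb Z)$ and*

$$cM\,T_\xi\subset(\Gamma_1)_\xi\subset c^{-1}M\,T_\xi\quad\text{for every cusp }\xi .$$

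*Proof.* Take the normal core $\Gamma'$ of the given subgroup. Let $M>4$ be an even multiple of the exponent of $W_C/\Gamma'$, and intersect $\Gamma'$ with the principal congruence subgroup of level $M$.

For $t\in T_\xi$ we have $(t-1)^3=0$, so $t^{2M}\equiv1$ modulo $M$. Conversely, $t\equiv1$ implies $2\log t\equiv0$. The inclusions follow, since there are finitely many orbits of cusps. ∎

For primitive normals $u,u'$ of walls and $\gamma\in\Gamma_1$ we then have

$$(u,\gamma u')\equiv(u,u')\pmod M.\tag{2.1}$$

If two walls are equal, tangent at infinity or orthogonal, their product has absolute value at most $2$. Hence (2.1) determines it exactly.

**Lemma 2.2.** *Let $A\subset\Gamma_0$ be non-elementary and geometrically finite, and assume that its maximal parabolic subgroups of rank one are generated by meridians. Every compact subset of $\mathbb H^3$ lies in the interior of an $A$-invariant convex union $\mathcal D$ of finitely many $A$-orbits of tiles, whose cross-section at each ideal vertex $\xi$ is one of the following:*

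1. *the whole plane, if $A_\xi$ has rank two;*
2. *a strip, if $A_\xi$ has rank one;*
3. *a rectangle whose ratio of sides is absolutely bounded, if $A_\xi$ is trivial.*

*Proof.* Let $Z$ be the closed convex hull of the orbit of a large ball $B(o,\rho)$. Let $\mathcal D$ be the intersection of all half-spaces that contain $Z$ and are bounded by walls.

Consider a tile with no ideal vertex in the limit set $\Lambda(A)$, at positive distance from $Z$. A shortest segment from it to $Z$ makes an angle at most $\arccos(1/\sqrt3)$ with one of its outward normals. If the segment is longer than some absolute $r_0$, the corresponding wall separates the tile from $Z$. So every tile of $\mathcal D$ lies within $r_0$ of $Z$ or has a vertex in $\Lambda(A)$.

A cusp lying in $\Lambda(A)$ is a parabolic point of $A$. Moreover, $A\backslash Z$ is the union of a compact set and of deep neighbourhoods of the cusps of $A$. So it remains to count the tiles at parabolic points of $A$. In rank two they form finitely many orbits, and we are in case 1. In rank one, $Z$ lies between two vertical walls parallel to the meridian. This gives case 2, again with finitely many orbits.

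Now let $\xi\notin\Lambda(A)$ be an ideal vertex of $\mathcal D$. Place it at infinity, with its horoball at height $1$. Let $\delta$ be the diameter of the vertical projection of $Ao$, and let $y$ be the maximal height of $Ao$. The hull of $Ao$ reaches height $\delta/2$. Outside $\Lambda(A)$, it meets the horoballs of only finitely many $A$-orbits of cusps. Choose $\rho$ so that $y\sinh\rho\ge\delta$ at these cusps. At all the others, $\delta\le2$.

Both sides of the bounding rectangle of the projection of $Z$ then lie between $2y\sinh\rho$ and $3y\sinh\rho+2$. The cross-section of $\mathcal D$ is this rectangle rounded outward to the grid, which proves case 3. ∎

The reflections in the facets of $\mathcal D$ generate a right-angled Coxeter group $R$ with fundamental domain $\mathcal D$. Thus $R\rtimes A$ has finite index in $W$, and it retracts onto $A$.

## 3. Circle-valued functions with few critical circles

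From now on, homology is computed on the compact manifolds obtained by removing cusp neighbourhoods. We write $X_1=\Gamma_1\backslash\mathbb H^3$.

**Proposition 3.1.** *Given $\varepsilon>0$ and a finite-index subgroup of $\Gamma_0$, one can choose $\Gamma_1$ as in Lemma 2.1, an integer $J\ge1$ and a map $f:X_1\to\mathbb R/\mathbb Z$ with the following properties.*

1. *The critical set of $f$ is a non-empty union of closed geodesics of total length at most $\varepsilon[\Gamma:\Gamma_1]$. Transversally to each of them, $f$ has a non-degenerate saddle.*
2. *In each cusp, $f$ is affine on horotori and independent of the height. The curves of a level set are meridians, and their spacing is $1/J$ up to an absolute factor.*

*Proof.* The form $dy_1+dy_2$ pulls back to a closed form $\omega$ on $X_1$ with integral periods. It vanishes only along the rods, where it equals $d\operatorname{Re}\zeta^2$ in a transverse complex coordinate $\zeta$. Near a removed line parallel to the $y_j$-axis, we cut off the other coordinate, so that $\omega=dy_j$. This creates no zeros. We may take $y_j$ to be affine on horospheres.

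Fix a large integer $d$. Let $A\subset\Gamma_0$ be a Schottky group freely generated by translations along $d$ distinct rods, and apply Lemma 2.2. All ideal vertices are of type 3, so the retraction $R\rtimes A\to A$ kills every parabolic element. Choose $\Gamma_1$ inside $R\rtimes A$.

The closed geodesics of $X_1$ covered by rods then span at least $d$ distinct lines in $H_1(X_1;\mathbb Q)/H_1(\partial X_1;\mathbb Q)$. The group $W_C/\Gamma_1$ permutes these geodesics transitively. Hence each line accounts for at most a fraction $1/d$ of their total length, which is an absolute multiple of $[\Gamma:\Gamma_1]$.

Choose an integral class $\eta$ that vanishes on the cusps and on one of these lines, but on no other of them. Represent it by a form that is zero near the cusps and near the geodesics in the chosen line. Near each remaining geodesic, take the form to be a non-zero multiple of the length form.

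For large $J$, the form $J\omega+\eta$ vanishes exactly on the geodesics in the chosen line. Let $f$ be its primitive. ∎

We may assume that $0$ is a regular value, and we put $S=f^{-1}(0)$.

**Lemma 3.2.** *Every component of $S$ is quasi-Fuchsian. In particular, it is incompressible, and its parabolic elements are exactly the peripheral ones.*

*Proof.* Cut $X_1$ along finitely many regular levels, including $S$, so that each region contains one critical value. A region is obtained from its lower boundary, or equally from its upper boundary, by attaching round $1$-handles along curves that are loxodromic. These curves are essential, so all the level components are $\pi_1$-injective.

A level component with $\chi\ge0$ has trivial or parabolic fundamental group, so no handle is attached to it. The gradient flow would then exhibit $X_1$ as a bundle with this fibre, which is impossible. Hence $\chi<0$.

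Let $\mathcal T$ be the tree dual to the lifts of the chosen levels. A lifted region retracts onto a lifted level set. That set is a tree of surfaces, which we call pages, glued four at a time along rods. Each page belongs to exactly one upper and one lower boundary surface of the region. At a critical rod there are two boundary surfaces of each kind, so $\mathcal T$ branches. It has no leaves and has a finite quotient, so every finite-index subgroup of $\Gamma_1$ acts minimally on it.

Let $g$ be a parabolic element of a level component. Then $f_*g=0$, so $g$ is a meridian. It fixes the line in $\mathcal T$ formed by the level surfaces that enter its cusp.

Consider a region on this line. The element $g$ preserves the page entering the cusp. It preserves no rod, so it preserves no other page. A $g$-invariant boundary surface corresponds to a $g$-invariant subtree of pages, and must therefore contain this page. Thus $g$ fixes only two edges at each vertex of the line, and its fixed set is exactly the line. In particular, $g$ is peripheral in every level surface that it preserves.

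By Thurston, Bonahon and Canary [Bo, Ca], an incompressible surface in $X_1$ is geometrically finite or a virtual fibre. The group of a virtual fibre contains a parabolic element and is normal in a finite-index subgroup. By minimality it would fix all of $\mathcal T$. This is impossible, because $\mathcal T$ is not a line. ∎

For an integer $r\ge1$, define the *block*

$$B_r=\{(x,t)\in X_1\times[0,r]:\ f(x)=t \bmod 1\}.$$

Its lower and upper boundaries $\partial_-B_r$ and $\partial_+B_r$ are copies of $S$. We shall map it to $X_1$ by the projection, possibly followed by an isometry $g\in W_C/\Gamma_1$.

**Lemma 3.3.** *Let $B$ be an $N$-fold cover of such a block. Then $H_1(B,\partial_-B;\bar L)$ is finite, and*

$$\log|H_1(B,\partial_-B;\bar L)|\le C\varepsilon rN[\Gamma:\Gamma_1]$$

*with $C$ absolute.*

*Proof.* A round handle with core $\gamma$ contributes the cokernel of $1\mp\gamma$ on $\bar L$ to relative homology in degree one. If $\gamma$ has length $\ell$, its eigenvalues have modulus $e^{j\ell/2}$, with $j$ odd and $|j|\le m$. Hence this cokernel is finite, of order at most $e^{C\ell}$. The cores have total length at most $\varepsilon rN[\Gamma:\Gamma_1]$. Filtering $B$ by sublevel sets gives the bound. ∎

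**Lemma 3.4.** *There is a class $s\in H^1(X_1;\mathbb Z)$ that is non-zero on every meridian.*

*Proof.* Take a wall through a given cusp, transverse to the meridian there. By (2.1), its $\Gamma_1$-orbit is consistently co-oriented, and all its members through that cusp are parallel with the same co-orientation. The dual class is therefore non-zero on the meridian. A generic integral combination of these classes works for all cusps. ∎

Fix such an $s$. Fix also a prime $N_0$ that does not divide the value of $s$ on any primitive meridian.

## 4. Eisenstein cocycles on quasi-Fuchsian groups

Write $[v,w]=\det(v,w)$ for $v,w\in\mathbb C^2$. Each horoball of our family corresponds to a circle of vectors in $\mathbb C^2$. Let $\mathcal V$ be the union of these circles. A sum over $[v]$ runs over the cusps, with one representative $v\in\mathcal V$ for each. We use three standard facts.

- The series $\sum_{[v]}\|v\|^{-m}$ converges, because it is an Eisenstein series at the exponent $m/2>2$.
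- For distinct cusps, $|[v,v']|$ is bounded below, because the horoballs are disjoint.
- If $a$ represents a loxodromic fixed point of $\Gamma_0$, then $|[v,a]|\ge c_a\|v\|^{-1}$ on $\mathcal V$, because a ray to $a$ stays in a compact part of the quotient.

Choose vectors $a_0,\dots,a_m$ representing distinct loxodromic fixed points, and put

$$K(w,v)=\frac{\prod_i[w,a_i]}{[w,v]\prod_i[v,a_i]} .$$

This is homogeneous of degree $m$ in $w$ and of degree $-m-2$ in $v$. As a function of $w$ it has one simple pole, whose residue does not depend on the $a_i$. Hence

$$\kappa_\gamma(v)=K(\gamma^{-1}\,\cdot\,,\gamma^{-1}v)-K(\,\cdot\,,v)$$

lies in $V$, and $\kappa_{\gamma\delta}(v)=\kappa_\gamma(v)+\gamma\,\kappa_\delta(\gamma^{-1}v)$.

To estimate $\kappa_\gamma(v)$, evaluate it at $w=a_i$. Either the value is zero, or its denominator has $m+2$ factors coming from distinct loxodromic fixed points. All but one of these factors are at least a constant times $\|v\|$. The last is at least a constant times $\|v\|^{-1}$. Therefore

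$$\|\kappa_\gamma(v)\|\le C_\gamma\|v\|^{-m}\qquad(v\in\mathcal V,\ \gamma\in\Gamma_0).\tag{4.1}$$

A *weight* is a bounded function $n$ on $\mathcal V$ with $n(tv)=t^{m+2}n(v)$ for $|t|=1$.

**Lemma 4.1.** *Let $n$ be a weight that is invariant under a subgroup $H\subset\Gamma_0$. Then*

$$c_n(\gamma)=\sum_{[v]}n(v)\kappa_\gamma(v)$$

*is a cocycle on $H$ with values in $V$, and its class does not depend on the $a_i$. If $n$ vanishes at the fixed point of a parabolic element $\gamma\in H$, the class restricts to zero on $\langle\gamma\rangle$.*

*Proof.* The series converges by (4.1), and the cocycle identity follows from that for $\kappa$. Two choices of the $a_i$ give kernels whose difference is a polynomial in $w$, again satisfying (4.1). The two cocycles therefore differ by a coboundary.

Suppose that $\gamma v_0=v_0$ and $n(v_0)=0$. The series $\sum n(v)K(v_0,v)$ converges absolutely, by the same estimate. By invariance of $n$, it follows that $c_n(\gamma)(v_0)=0$. Finally, the polynomials vanishing at $v_0$ are exactly the elements of $(\gamma-1)V$. ∎

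This construction is equivariant under $W_C$, with orientation-reversing elements acting antilinearly.

For a quasi-Fuchsian group $H$, let $H^1_{\rm par}(H;V)$ be the space of classes that vanish on the peripheral subgroups.

**Lemma 4.2.** *Let $H\subset\Gamma_0$ be quasi-Fuchsian, with domain of discontinuity $\Omega$. The classes $[c_n]$, with $n$ supported on a single $H$-orbit of cusps in $\Omega$, span $H^1_{\rm par}(H;V)$.*

*Proof.* These classes are parabolic by Lemma 4.1. Take the $a_i$ in the limit set of $H$.

For any vector $v$ over $\Omega$, put $c_v(\gamma)=\sum_{h\in H}\kappa_\gamma(hv)$. Locally uniformly in $v$, we have $\|hv\|\asymp\|h\|$ and $|[hv,a]|\gg\|h\|^{-1}$ for $a$ over the limit set. So the series converges and is continuous in $v$. Cusps are dense in $\Omega$, so the span $E$ in question contains every $[c_v]$.

Let $\varphi$ be a cusp form of weight $m+2$ for $H$ on $\Omega$. Let $\delta$ be the reciprocal of the hyperbolic density of $\Omega$. We regard both as $H$-invariant homogeneous functions of $v$, and put $\mu=\delta^m\bar\varphi$. Since $|\mu|\ll\delta^{(m-2)/2}$, this function is bounded on unit vectors. Set

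$$F(w)=\int_\Omega\mu(v)K(w,v).$$

Then $F$ is continuous, and $\bar\partial F$ is a non-zero constant multiple of $\mu$ on $\Omega$. Unfolding gives

$$\gamma F-F=\int_{H\backslash\Omega}\mu(v)\,c_v(\gamma).$$

So this cocycle has its class in $E$.

Suppose that the class is zero. Then $F-P$ is $H$-invariant for some $P\in V$. It has polynomial growth at the punctures, where $\varphi$ decays exponentially. Stokes' theorem gives

$$\int_{H\backslash\Omega}\varphi\,\bar\partial(F-P)=0.$$

Hence $\int\delta^m|\varphi|^2=0$ and $\varphi=0$. So $\dim E$ is at least the dimension of the space of cusp forms on the two components of $H\backslash\Omega$.

For genus $g$ with $p$ punctures, Riemann–Roch shows that this dimension is at least $(m+1)(2g-2)+mp$. On the other hand, $H^1(H;V)$ has dimension $(m+1)(2g-2+p)$, and it surjects onto the $p$-dimensional peripheral cohomology. Thus $\dim E\ge\dim H^1_{\rm par}(H;V)$. ∎

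## 5. Covers whose cusps carry the homology of a surface

**Proposition 5.1.** *Let $\Sigma$ be a component of $S$. There exist a finite cover $Y\to X_1$, disjoint surfaces $\Sigma_j\subset Y$ and a class $s_Y\in H^1(Y;\mathbb Z)$ with the following properties.*

1. *Each $\Sigma_j$ maps homeomorphically onto $g_j\Sigma$ for some $g_j\in W_C/\Gamma_1$, and $s_Y$ restricts on it to the transport of $s$ by $g_j$.*
2. *On a cusp that is disjoint from the $\Sigma_j$, the class $s_Y$ vanishes, and the shape lies in an absolute compact set.*
3. *Every other cusp meets $\bigcup\Sigma_j$ in at least $M$ and at most $4cM$ parallel curves, each a primitive meridian of $X_1$.*
4. *Cut $Y$ along the $\Sigma_j$, and let $U_N$ be the cyclic cover of the result defined by $s_Y$ modulo $N$. Let $\partial_cU_N$ be the part of its boundary that comes from cusps. For all large primes $N$, the restriction*
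$$H^1(U_N;V)\to H^1(\partial_cU_N;V)$$
*is injective.*

*Proof.* Let $G=\pi_1\Sigma\subset\Gamma_1$, and let $G'$ be the kernel of $s$ modulo $N_0$ on $G$.

*Step 1: choice of cusps.* Fix a norm on $H^1_{\rm par}(G';V)$. By Lemma 4.2 there is a finite set $\Xi$ of cusps in $\Omega(G)$, lying in distinct $G$-orbits, with the following property. Every $y\in H^1_{\rm par}(G';V)$ equals $[c_n]$ for a $G'$-invariant weight $n$ that is supported on $G\Xi$, depends linearly on $y$, and satisfies $\sup|n|\le C_1\|y\|$.

Apply (4.1) to a finite generating set of $G'$. We obtain a finite set $\mathcal E$ of cusps such that

$$\|[c_n]\|\le\frac{\sup|n|}{2C_1}\tag{5.1}$$

for every $G'$-invariant weight $n$ that vanishes on $\mathcal E$ and at the parabolic points of $G$.

Choose small discs $D_\xi$ around the points $\xi\in\Xi$, with pairwise disjoint $G$-translates. We require these translates to contain no point of $\mathcal E\setminus G\Xi$. Let $P_\xi$ be a multiple of the lattice $(\Gamma_1)_\xi$ so sparse that its non-trivial elements map the exterior of $D_\xi$ into $D_\xi$.

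By the Klein–Maskit combination theorem [Ma, Ch. VII], $G$ and the $P_\xi$ generate a geometrically finite free product $A$. Its maximal parabolic subgroups are the conjugates of the $P_\xi$ and of the peripheral subgroups of $G$. Ping-pong also gives $A\Xi\subset\bigcup_\xi GD_\xi$.

Apply Lemma 2.2 to $A$. Take $\mathcal D$ so large that every point of $\mathcal E$ is an ideal vertex of it, and that it contains the $G$-invariant lift of $\Sigma$ in its interior. The second condition concerns only a compact part of $\Sigma$, since $\mathcal D$ is convex and the ends of $\Sigma$ are vertical.

Put $\Gamma^\sharp=R\rtimes A$. Each point of $\Gamma^\sharp\Xi$ has a horoball inside a single translate of $\mathcal D$. It follows that

$$\Gamma^\sharp\Xi\cap\mathcal E\subset G\Xi .\tag{5.2}$$

*Step 2: the cover and its cusps.* Let $\bar W$ be the right-angled Coxeter group with one generator for each $A$-orbit of facets of $\mathcal D$. Two generators commute if they have adjacent representatives.

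By (2.1), adjacent facets lie in distinct orbits. Two parallel facets facing each other at an ideal vertex also lie in distinct orbits, and no translates of them are adjacent. So there is a homomorphism $\Gamma^\sharp\to\bar W$ that kills $A$ and sends such a facing pair to two non-commuting generators.

Compose it with the integral Tits representation of $\bar W$, reduced modulo $M$. Let $\Gamma_Y$ be the intersection of the kernel with $\Gamma_1$. It is normal in $\Gamma^\sharp$ and contains $A$. Hence $Y=\Gamma_Y\backslash\mathbb H^3$ is tiled by copies of $A\backslash\mathcal D$. Each copy contains one copy $\Sigma_j$ of $\Sigma$.

Define $s_Y$ by the composition

$$\Gamma^\sharp\to A\to G\xrightarrow{\ s\ }\mathbb Z,$$

where the second map kills the $P_\xi$. This proves (1). It also shows that $s_Y$ vanishes on the cusps of types 1 and 3 in Lemma 2.2.

Let $t$ be the product of the reflections in two facing parallel facets. In the Tits representation, $t$ acts on the span of the two roots as $1+2\nu$, with $\nu$ primitive and nilpotent. So $t^e\in\Gamma_Y$ forces $M/2$ to divide $e$. On the other hand, $t^{2cM}\in\Gamma_Y$ by Lemma 2.1.

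At a rectangle, the two translations act on separate root planes. The cusp lattice therefore has absolutely bounded index in a multiple of the lattice of the rectangle. At a cusp of type 1, the lattice is a multiple of a cusp lattice of $\Gamma_1$. This proves (2).

A cusp of type 2 consists of $2e$ strips, where $M/2\le e\le2cM$. Each strip contains one end of one $\Sigma_j$. This proves (3).

*Step 3: restriction to the surfaces.* Let $\Gamma'_Y$ be the kernel of $s_Y$ modulo $N_0$ on $\Gamma_Y$, and let $Y'$ be the corresponding cover. This subgroup is normal in $\Gamma^\sharp$ and contains the $P_\xi$. The lifts $\Sigma'_k$ of the $\Sigma_j$ correspond to the cosets $\rho_kG\Gamma_Y'$ in $\Gamma^\sharp$, and their groups are $\rho_kG'\rho_k^{-1}$. We claim that the image of

$$H^1(Y';V)\to\bigoplus_kH^1(\Sigma_k';V)\tag{5.3}$$

contains $\bigoplus_kH^1_{\rm par}(\Sigma'_k;V)$.

Transport the norm to each summand by $\rho_k$. Given a family $(y_k)$, Step 1 provides weights $n_k$ on $\rho_kG\Xi$ that represent the $y_k$. The $\Gamma_Y'$-orbits in $\Gamma^\sharp\xi$ correspond to the elements of $\Gamma^\sharp/\Gamma'_Y$. Hence the $n_k$ extend uniquely to one $\Gamma_Y'$-invariant weight $n$ on $\Gamma^\sharp\Xi$, and $\sup|n|\le C_1\max_l\|y_l\|$.

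The weight $n-n_k$ is supported on $\rho_k(\Gamma^\sharp\Xi\setminus G\Xi)$. This set contains no parabolic point of $\rho_kG\rho_k^{-1}$. By Lemma 4.1, (5.1) and (5.2), the restriction of $[c_n]$ to $\Sigma_k'$ is parabolic, and it differs from $y_k$ by at most $\frac12\max_l\|y_l\|$. The resulting real-linear endomorphism of $\bigoplus_kH^1_{\rm par}$ is therefore invertible. This proves the claim.

*Step 4: injectivity.* Let $U'$ be $Y'$ cut along the $\Sigma_k'$, and let $x\in H^1(U';V)$ vanish on $\partial_cU'$. Its restrictions $x_k^\pm$ to the two sides of $\Sigma'_k$ are parabolic.

Lift $x$ to $H^1(U',\partial_cU';V)$ and pair it with a class $y\in H^1(Y';V)$ whose restrictions $y_k$ are parabolic. Stokes' theorem gives

$$\sum_k\langle x_k^+-x_k^-,y_k\rangle=0.$$

The cup product is non-degenerate on parabolic cohomology, so Step 3 gives $x^+_k=x^-_k$. Thus $x$ extends to a class $x'$ on $Y'$. On each cusp torus, $x'$ vanishes along at least one essential curve.

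We now use the following description from [MR1, §5 and §7]. The first cohomology of a cusp torus is $H_+^1\oplus H^1_-$. The two summands are spanned by $v_m\,d\bar z$ and $v_0\,dz$, where $v_m$ and $v_0$ are highest and lowest weight vectors. The map from $H^1(Y';V)$ to the sum of the $H^1_-$ over all cusps is an isomorphism.

On an essential curve $\gamma$, the first cohomology is $V/(\gamma-1)V$, which is spanned by $v_0$. So $H_+^1$ restricts to zero and $H^1_-$ injects. Hence $x'$ has no $H^1_-$ component, and $x'=0$.

Let $U$ be $Y$ cut along the $\Sigma_j$. For $z\in\mathbb C^*$, let $V_z$ be $V$ twisted by the character $z^{s_Y}$. We have shown that the kernel $\mathcal K_z$ of $H^1(U;V_z)\to H^1(\partial_cU;V_z)$ vanishes when $z^{N_0}=1$.

Every component of $U$ has non-elementary fundamental group, so $H^0(U;V_z)=0$. Therefore

$$\dim H^1(U,\partial_cU;V_z)=\dim H^0(\partial_cU;V_z)+\dim\mathcal K_z .$$

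Each torus of $\partial_cU$ contributes one to $H^0$, for every $z$. The annuli contribute nothing when $z$ is a primitive $N_0$-th root of unity. At such a point the left side thus equals the number of tori.

The left side is upper semicontinuous in the Zariski topology, so $\mathcal K_z=0$ for all but finitely many $z$. We also know that $\mathcal K_1=0$. For a large prime $N$, it follows that $\mathcal K_z=0$ at all $N$-th roots of unity. This proves (4). ∎

By complex conjugation, (4) also holds for the conjugate of $V$. It therefore holds for $\bar L\otimes\mathbb C$, and it remains true if the covering map is followed by an element of $W_C/\Gamma_1$.

## 6. Proof of the main theorem

We shall use the following consequence of Hadamard's inequality; see [So, Lemma 1]. For a fixed finite CW pair with an integral local system, the torsion in the homology of its $N$-fold covers has order $e^{O(N)}$.

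**Proposition 6.1.** *There is an absolute compact set of shapes with the following property. For every $\varepsilon>0$, each finite-index subgroup of $\Gamma$ contains a finite-index subgroup $\Gamma''\subset\Gamma_0$ whose cusp shapes lie in this set and which satisfies*

$$\sum_q\log|H^q(\Gamma'';\bar L)_{\rm tor}|+\sum_\xi\big(1+\log[\Gamma_\xi:\Gamma''_\xi]\big)\le\varepsilon[\Gamma:\Gamma''].\tag{6.1}$$

*Proof.* It suffices to prove the bound with $\varepsilon$ replaced by an absolute multiple of it. Choose $\Gamma_1$, $f$ and $J$ by Proposition 3.1, inside the given subgroup.

*The construction.* Apply Proposition 5.1 to each component $\Sigma$ of $S$. Take the disjoint union of the resulting covers, composed with all elements of $W_C/\Gamma_1$. Repeat them with multiplicities chosen so that the number of marked surfaces of type $(\Sigma,g)$ is the same for all $\Sigma$ and $g$. Call the union $Y$.

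The marked surfaces can now be grouped into $b$ families, each a complete copy of $gS$ for some $g$. These data are fixed from now on. The symbol $O(\cdot)$ may depend on them.

Let $N$ be a large prime. Choose $r$ between $JN$ and $2JN$, divisible by the number of curves of $S$ on each cusp of $X_1$. Cut $Y$ along each family and insert a copy of $B_r$, mapped to $X_1$ through the corresponding $g$. The maps to $X_1$ agree along the cuts and form a covering.

The class $s_Y$ and the transports of $s$ to the blocks have the same restrictions to the cuts. By Mayer–Vietoris they come from a global class. Let $\widehat X$ be the $N$-fold cyclic cover that it defines, possibly disconnected. Then

$$\widehat X=U\cup B,$$

where $U$ is a union of manifolds $U_N$ as in Proposition 5.1(4), and $B$ is a union of $N$-fold covers of the $b$ blocks. The sum $D$ of the indices in $\Gamma$ of the components of $\widehat X$ satisfies

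$$D\ge brN[\Gamma:\Gamma_1]\ge N^2.\tag{6.2}$$

*The cusps.* A cusp of $Y$ that misses the marked surfaces lifts homeomorphically. This gives $O(N)$ cusps of bounded size, with shapes in an absolute compact set.

Consider a cusp that meets the marked surfaces. By the divisibility of $r$, each inserted annulus returns to the curve from which it started. So the cusp is lengthened at each of its crossings by $r/J$, up to an absolute factor. By Proposition 5.1(3), its height becomes $MN$ up to an absolute factor, once $N$ is large.

Its circumference is a primitive meridian, of length comparable to $M$ by Lemma 2.1. The class $s$ is non-zero modulo $N$ on this meridian, so the cyclic cover multiplies the circumference by $N$ and preserves the height.

The result is a flat cylinder with absolutely comparable height and circumference, with its ends identified. Its shape lies in an absolute compact set, whatever the twist. There are $O(1)$ such cusps, each of area $O(N^2)$.

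Consequently the cusp term in (6.1), summed over all components, is $O(N)$. The torsion in the coinvariants of a unipotent lattice of bounded shape is polynomially bounded in its area. Hence we also have

$$\log|H_0(\partial\widehat X;\bar L)_{\rm tor}|=O(N).\tag{6.3}$$

*The torsion.* All coefficients are now in $\bar L$, which is self-dual. Put

$$Q=\operatorname{coker}\big(H_1(\partial\widehat X)\to H_1(\widehat X)\big),\qquad Q_U=\operatorname{coker}\big(H_1(\partial_cU)\to H_1(U)\big).$$

By Proposition 5.1(4), $Q_U$ is finite. It embeds in $H_1(U,\partial_cU)$, so $\log|Q_U|=O(N)$.

The cokernel of $Q_U\to Q$ is a subquotient of

$$H_1(\widehat X,U)=H_1(B,\partial_-B\cup\partial_+B).$$

This group has order at most $|H_1(B,\partial_-B)|\cdot|H_0(\partial_+B)|$. The second factor is finite, because the surface groups are non-elementary, and it is $e^{O(N)}$. Lemma 3.3 and (6.2) therefore give

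$$\log|Q|\le C\varepsilon D+O(N).\tag{6.4}$$

Poincaré–Lefschetz duality identifies $H^2(\widehat X)$ with $H_1(\widehat X,\partial\widehat X)$, and there is an exact sequence

$$0\to Q\to H_1(\widehat X,\partial\widehat X)\to H_0(\partial\widehat X).$$

By (6.3) and (6.4),

$$\log|H^2(\widehat X)_{\rm tor}|\le C\varepsilon D+O(N).$$

The group $H^1(\widehat X)_{\rm tor}$ is dual to $H_0(\widehat X)$. Every component of $\widehat X$ meets $U$, so this is a quotient of the finite group $H_0(U)$, of order $e^{O(N)}$. There is no cohomology in degrees $0$ and $3$.

The left side of (6.1), summed over the components of $\widehat X$, is thus at most $C\varepsilon D+O(N)$. By (6.2), this is at most $2C\varepsilon D$ for large $N$. At least one component satisfies the same inequality with its own index. Take $\Gamma''$ to be its fundamental group. ∎

*Proof of Theorem 1.1.* Enumerate the finite-index normal subgroups of $\Gamma$. Construct the terms of the tower inductively by Proposition 6.1 with $\varepsilon=1/i$, taking the $i$-th term inside the preceding one and inside the $i$-th subgroup of the list. The sequence is decreasing and cofinal.

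Condition (H1) is inherited from $\Gamma_0$. There are only finitely many loxodromic conjugacy classes of bounded length, so (H2) follows from cofinality and residual finiteness. Proposition 6.1 gives (H3), (H4) and the asserted limit. ∎

*Proof of Corollary 1.2.* The tower satisfies (H1)–(H4) and violates (1.3). The free cohomology is concentrated in degrees $1$ and $2$. The limit follows by inserting Theorem 1.1 and (1.2) into (1.1). ∎
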